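\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\eps{\varepsilon}
\def\sing{\mathbf{Sing}}
\def\vwma{\mathbf{VWMA}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{\sc Dimension drop for vectors that are singular for two weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any two distinct proper weights in $\R^d$, the vectors that are singular for both form a set of strictly smaller Hausdorff dimension than either of the two singular sets. The loss is at least proportional to the distance between the weights. Thus the dimension form of Schmidt's conjecture, which holds for badly approximable vectors, fails for singular vectors for every pair of weights. When the weights are near two different vertices of the simplex, we show that the dimension is exactly $d-1$. Outside the very well multiplicatively approximable vectors, the loss is bounded below independently of the weights.
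\end{abstract}

\maketitle

\section{Introduction}

Singular vectors are those for which the constant in Dirichlet's theorem can be made arbitrarily small. Precisely, $x\in\R^d$ is \emph{singular} if, given $\delta>0$, the system
\[
\norm{qx-p}_\infty^d\le\frac{\delta}{Q},\qquad 0<q\le Q,
\]
is solvable in $(p,q)\in\Z^d\times\N$ for all large $Q$. Every point of a rational hyperplane has this property. Khintchine \cite{Kh} found the first other examples, and Dani \cite{Da} identified singular vectors with divergent orbits in the space of lattices. We assume throughout that $d\ge2$.

A \emph{proper weight} is a vector $w\in(0,1)^d$ whose coordinates sum to $1$. All weights in this paper are proper. We put
\[
\norm{x}_w:=\max_j|x_j|^{1/w_j},\qquad \kappa(w):=\frac1{1+\max_jw_j}\in\Big(\frac12,\frac d{d+1}\Big].
\]

\begin{definition}
A vector $x$ is \emph{$w$-singular} if, given $\delta>0$, the system $\norm{qx-p}_w\le\delta/Q$, $0<q\le Q$, is solvable for all large $Q$. The set of such vectors is $\sing(w)$. For a set of weights $W$, we follow \cite{DT} and write $\sing(W)$ for the set of $x$ for which this holds uniformly in $w\in W$.
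\end{definition}

For one weight the size of this set is known. Its Hausdorff and packing dimensions are
\begin{equation}\label{eq: one weight}
\dim_H\sing(w)=\dim_P\sing(w)=d-\kappa(w).
\end{equation}
The Hausdorff dimension was found by Cheung \cite{Ch} and Cheung--Chevallier \cite{CC} for equal weights, and by Liao--Shi--Solan--Tamam \cite{LSST} for $d=2$. In general, the lower bound is due to Kim--Park \cite{KP}, the upper bound for $\dim_H$ to Yang--Zhu \cite{YZ}, and the upper bound for $\dim_P$ to Mirzadeh \cite{Mi}.

Much less is known about several weights. Datta--Tamam \cite{DT} and Kleinbock--Moshchevitin--Warren--Weiss \cite{KMWW} showed that there are uncountably many vectors, lying on no rational hyperplane, that are singular for all weights at once. This is the counterpart of Schmidt's conjecture that the sets of badly approximable vectors for different weights intersect. Schmidt's conjecture holds in a much stronger form: intersecting countably many of those sets does not lower the Hausdorff dimension \cite{BPV,Be,BNY}. It is natural to ask whether singular vectors behave in the same way, that is, whether
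\begin{equation}\label{eq: question}
\dim_H\big(\sing(w)\cap\sing(w')\big)=\min\big\{\dim_H\sing(w),\dim_H\sing(w')\big\}.
\end{equation}
Dimensions of divergent orbits of flows and cones on \emph{products} of homogeneous spaces are studied in \cite{AGMS,GW}. In \eqref{eq: question}, however, both flows act on the same lattice, and we know of no earlier upper bound for the left side beyond the trivial one. The goal of this paper is to answer this question.

\subsection{Dimension drop: Arbitrary weights}
Our main result is that \eqref{eq: question} never holds for distinct weights.

\begin{theorem}\label{thm: drop}
There is $c_d>0$, depending only on $d$, such that for any two weights $w,w'$,
\[
\dim_H\big(\sing(w)\cap\sing(w')\big)\le\min\big\{\dim_H\sing(w),\dim_H\sing(w')\big\}-c_d\norm{w-w'}_\infty .
\]
\end{theorem}

For every $w\in W$ we have $\sup_{w'\in W}\norm{w-w'}_\infty\ge\frac12\operatorname{diam}W$. This gives the following.

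\begin{corollary}
For every nonempty set of weights $W$,
\[
\dim_H\sing(W)\le\dim_H\bigcap_{w\in W}\sing(w)\le\inf_{w\in W}\dim_H\sing(w)-\frac{c_d}2\operatorname{diam}W .
\]
\end{corollary}

\begin{remark}\label{rem: sharp}
The loss cannot be bounded below by a constant. A vector whose uniform exponent of simultaneous approximation exceeds $\frac1d+r$ is singular for all weights within distance $r$ of $(\frac1d,\dots,\frac1d)$. By \cite{DFSU2}, such vectors form a set of dimension $\frac{d^2}{d+1}-O(\sqrt r)$. So when $w$ is the equal weight and $r=\norm{w-w'}_\infty$, the order of the loss lies between $r$ and $\sqrt r$. We expect $\sqrt r$ to be correct, but we do not prove this.
\end{remark}

\subsection{Exact dimension: Distant weights}
Rational hyperplanes show that the intersection always has dimension at least $d-1$. On an open set of pairs of weights this is the exact value.

\begin{theorem}\label{thm: exact}
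There is $\mu>0$, depending only on $d$, with the following property. If $w_i\ge1-\mu$ and $w'_l\ge1-\mu$ for some $i\ne l$, then
\[
\dim_H\big(\sing(w)\cap\sing(w')\big)=d-1 .
\]
\end{theorem}

These are the weights for which each singular set by itself is largest: by \eqref{eq: one weight}, both have dimension close to $d-\frac12$. We do not determine the dimension of the intersection for a general pair.

\subsection{A uniform drop}
A vector $x$ is \emph{very well multiplicatively approximable} if, for some $\eps>0$, there are infinitely many $(a_0,a)\in\Z\times\Z^d$ with
\[
|a_0+a\cdot x|\le\prod_j\max(1,|a_j|)^{-1-\eps}.
\]
We denote the set of these vectors by $\vwma$. The next theorem shows that they alone are responsible for the small loss in Remark \ref{rem: sharp}.

\begin{theorem}\label{thm: uniform}
\begin{enumerate}
\item If $w\ne w'$, then
\[
\dim_H\big(\sing(w)\cap\sing(w')\setminus\vwma\big)\le d-\frac{1+\max\{\kappa(w),\kappa(w')\}}2 .
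\]
\item Suppose that each of $w^1,\dots,w^k$ has a unique largest coordinate, and that these occur in $k$ different positions. Then
\[
\dim_H\big(\sing(w^1)\cap\dots\cap\sing(w^k)\setminus\vwma\big)\le d-\frac k2 .
\]
\end{enumerate}
\end{theorem}

So outside $\vwma$ a second weight, however close to the first, removes at least half of the dimension in excess of $d-1$.

\subsection{The method}
At time $T$, the flow of weight $w$ depends on about $(1+w_j)T$ binary digits of $x_j$. If $w\ne w'$, we can read the digits of the coordinates at speeds chosen so that one coordinate $x_i$ is the last to become known for $w$, and a different coordinate $x_l$ is the last for $w'$. We show that singularity determines half of the digits of the last coordinate, whatever the other coordinates are. The two weights then restrict different digits, so their costs add. The error in this estimate is proportional to a multiplicative exponent $\omega(x)$. If $\omega(x)>0$, then $x$ stays near a predictable hyperplane over long ranges of scales, and this has a cost of its own.

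The one-coordinate estimate uses a height function in the spirit of Eskin--Margulis--Mozes \cite{EMM} and Benoist--Quint \cite{BQ}, with covolumes maximized over a box as in Kleinbock--Margulis \cite{KM}. The exponent $\frac12$ is the one-variable exponent of Kadyrov--Kleinbock--Lindenstrauss--Margulis \cite{KKLM}. Shah--Yang \cite{SY} obtained bounds of this kind on a fixed affine subspace. Here we need an estimate that survives when the other coordinates are only partly known and are being restricted by another flow.

\section{Notation and preliminary results}

Logarithms are to base $2$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. Numbered constants are fixed. The sets in our theorems are invariant under $\Z^d$, so we work in $I:=[0,1)^d$. A \emph{box} is a product of intervals in $I$, and $D_s(x)$ is the dyadic cube of side $2^{-s}$ containing $x$. Distances in $\R^d$ are in the sup norm, and $\lambda$ is Lebesgue measure.

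If $f$ is an affine function and $B$ is a box with sides $2^{-b_1},\dots,2^{-b_d}$, then
\begin{equation}\label{eq: sup}
\sup_B|f|\ge\frac12\sum_j|\partial_jf|\,2^{-b_j},
\end{equation}
and, for $\epsilon>0$,
\begin{equation}\label{eq: good}
\lambda\big\{x\in B:|f(x)|<\epsilon\sup_B|f|\big\}\le C\epsilon\,\lambda(B).
\end{equation}
Indeed, if $\epsilon<\frac12$ and the set in \eqref{eq: good} is nonempty, then $|\partial_jf|2^{-b_j}\ge\sup_B|f|/2d$ for some $j$, and we integrate in $x_j$ first.

\subsection{Dani's correspondence and rational subspaces}
For $t\in\R^d_+:=[0,\infty)^d$ let
\[
|t|:=\sum_jt_j,\qquad s_j(t):=|t|+t_j,\qquad g_t:=\operatorname{diag}(2^{|t|},2^{-t_1},\dots,2^{-t_d}).
\]
We number the coordinates of $\R^{d+1}$ from $0$ to $d$. We identify $(a_0,a)\in\Z^{d+1}$ with the \emph{form} $L(x)=a_0+a\cdot x$, of \emph{height} $H(L):=\norm a_\infty$, and we set $u_x(a_0,a):=(a_0+a\cdot x,a)$. The lattice dual to $g_tu_x\Z^{d+1}$ consists of the vectors
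\begin{equation}\label{eq: dual}
\big(2^{-|t|}q,\ 2^{t_1}(p_1-qx_1),\dots,2^{t_d}(p_d-qx_d)\big),\qquad(q,p)\in\Z^{d+1}.
\end{equation}
By Dani's correspondence (see \cite[\S4]{DT}) and Mahler's criterion, $x\in\sing(w)$ if and only if the shortest nonzero vector of $g_{Tw}u_x\Z^{d+1}$ tends to $0$ as $T\to\infty$.

Let $V\subset\R^{d+1}$ be a rational subspace of dimension $k$, and let $\mathbf v$ be the wedge product of a basis of $V\cap\Z^{d+1}$. Denote the coordinates of $u_x\mathbf v$ by $v_K(x)$, where $K\subset\{0,\dots,d\}$ has $k$ elements. We write $K-j+l$ for $(K\setminus\{j\})\cup\{l\}$. If $0\notin K$, then $v_K$ is an integer constant. If $0\in K$, then $v_K$ is the form
\begin{equation}\label{eq: plucker}
v_K(x)=v_K(0)+\sum_{j\notin K}\pm v_{K-0+j}\,x_j .
\end{equation}
The matrix $g_t$ multiplies the $K$-th coordinate by $2^{\tau_t(K)}$, where
\[
\tau_t(K)=\sum_{j\notin K}t_j\quad\text{if }0\in K,\qquad \tau_t(K)=-\sum_{j\in K}t_j\quad\text{if }0\notin K .
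\]
In particular,
\begin{equation}\label{eq: tau}
\tau_t(K)=\tau_t(K-0+j)+s_j(t)\qquad(0\in K,\ j\notin K).
\end{equation}
For a box or a point $B$, define
\[
N_t(V,B):=\max_K\,2^{\tau_t(K)}\sup_B|v_K| .
\]
It equals $1$ for $V=0$ and for $V=\R^{d+1}$.

\begin{lemma}\label{lem: basic}
Let $V\ne0$, let $t\in\R_+^d$, and let $B$ be a box with sides $2^{-b_j}$.
\begin{enumerate}
\item[(a)] If $j\in K$ and $0\notin K$, then $2^{\tau_t(K)}|v_K|\le2^{1+b_j-s_j(t)}N_t(V,B)$.
\item[(b)] Let $B'\subset B$ be a box or a point, and let $P$ be the set of directions in which the sides of $B'$ and $B$ differ. Then
\[
N_t(V,B)\le\Big(1+\sum_{j\in P}2^{s_j(t)-b_j}\Big)N_t(V,B').
\]
\item[(c)] If $B'\subset B$ is a box with sides at least $2^{-b_j-\rho}$, then $\sup_B|v_K|\le2^{\rho+1}\sup_{B'}|v_K|$ for all $K$.
\item[(d)] If $N_t(V,B)<1$, then $v_K\ne0$ for some $K\not\ni0$, and $\max_jt_j\le1+\max_jb_j$. Also, $N_t(V,I)\ge\frac12$ for every $V$.
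\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq: sup} for $f=v_{K-j+0}$, combined with \eqref{eq: tau}. For (b), move a point of $B$ into $B'$ by changing only the coordinates in $P$, and use \eqref{eq: plucker} and \eqref{eq: tau}. For (c), the same move changes $x_j$ by at most $2^\rho-1$ times the $j$-th side of $B'$, and we apply \eqref{eq: sup} to $B'$.

For (d), suppose first that $v_K=0$ whenever $0\notin K$. Then the remaining coordinates are integer constants and have $\tau_t(K)\ge0$, so $N_t(V,B)\ge1$. Otherwise take $K\not\ni0$ with $v_K\ne0$. For each $j\in K$, applying \eqref{eq: sup} to $v_{K-j+0}$ gives
\[
\log N_t(V,B)\ge t_j+\sum_{1\le l\le d,\ l\notin K}t_l-b_j-1 .
\]
Both assertions follow.
\end{proof}

\subsection{Depth}
Let $q_k:=k(2d+3-k)$ for $0\le k\le d+1$. Then $q_k-q_{k-1}\ge2$ and $q_{k-e}+q_{k+e}=2q_k-2e^2$. The \emph{depth} of a box or point $B$ at $t$ is
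\[
h_t(B):=\max_{V\ne0}\frac{-\log N_t(V,B)}{q_{\dim V}}\ \ge0 .
\]
For each $k$, $t$ and $B$ we fix a $k$-dimensional rational subspace $V_k(t,B)$ that minimizes $N_t(\cdot,B)$. These extrema are attained, by discreteness. The next lemma shows that the deepest subspace for a small box can be recognized from a larger one.

\begin{lemma}\label{lem: unique}
There is $c_0=c_0(d)>0$ such that the following holds. Let $B'$ be a box or a point, let $B\supset B'$ be a box, and let $V$, of dimension $k$, attain $h:=h_t(B')$.
\begin{enumerate}
\item[(a)] If $N_t(V,B)<c_0\,2^{2h}N_t(V,B')$, then $V=V_k(t,B)$.
\item[(b)] If $t_j<2h$, then no $v_K$ depends on $x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_t(\cdot,B')$. Every rational subspace $V'$ satisfies $N(V')\ge2^{-hq_{\dim V'}}$, with equality for $V$. We also have
\[
N(V)N(V')\ge c_0\,N(V\cap V')N(V+V').
\]
At a point this is the usual inequality for covolumes \cite[Lemma 5.6]{EMM}. For a box, apply that inequality at a point where both factors on the right are comparable to their suprema. Such a point exists by \eqref{eq: good}.

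Let $V'\ne V$ have dimension $k$, and put $e=k-\dim(V\cap V')\ge1$. We obtain $N(V)N(V')\ge c_02^{2he^2}N(V)^2$. Hence $N_t(V',B)\ge c_02^{2h}N(V)$, which proves (a).

Suppose that $V\not\subset\{a_j=0\}$, and let $V_0=V\cap\{a_j=0\}$. Then $\mathbf v=\mathbf v_0\wedge\mathbf a$ for an integer vector $\mathbf a$ with $a_j\ne0$. The coordinates of $u_x\mathbf v$ whose index contains $j$ are $\pm a_j$ times those of $u_x\mathbf v_0$. Therefore $N(V)\ge2^{-t_j}N(V_0)$, and so $t_j\ge h(q_k-q_{k-1})\ge2h$. Thus $t_j<2h$ implies $V\subset\{a_j=0\}$, which proves (b).
\end{proof}

\subsection{Bets and Hausdorff dimension}\label{sec: bets}
It is convenient to phrase coverings in terms of betting, as in \cite{Lu}. Fix \emph{speeds} $\sigma\in[\frac14,2]^d$ and $R\in\N$. Let $\cB_n$ be the partition of $I$ into dyadic boxes with sides $2^{-b^n_j}$, where $b^n_j:=\lfloor nR\sigma_j\rfloor$. Let $B_n(x)$ be the box of $\cB_n$ containing $x$.

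\begin{definition}
A \emph{bet at step $n$} is a function $\varphi:I\to[0,\infty)$ that is constant on the boxes of $\cB_{n+1}$ and has mean at most $1$ on each box of $\cB_n$. It is a bet \emph{on $x_i$} if its restriction to each box of $\cB_n$ depends only on $x_i$. A \emph{capital at time $n$} is a function $G:I\to[0,\infty)$ that is constant on the boxes of $\cB_n$ and has integral at most $1$.
\end{definition}

By Fubini's theorem, a product of bets at the same step on distinct coordinates is a bet. A product of bets, at most one at each step $m<n$, is a capital at time $n$. So is an average of capitals at time $n$.

\begin{lemma}\label{lem: capital}
Let $G_n$ be a capital at time $n$, for $n$ in an infinite set, and let $\gamma<d$. The set of $x$ with
\[
\limsup_n\frac{\log G_n(x)}{nR}\ge\gamma\max_j\sigma_j
\]
has Hausdorff dimension at most $d-\gamma$.
\end{lemma}

\begin{proof}
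Let $\gamma'<\gamma$ and $b=\max_jb^n_j$. The set $\{G_n\ge2^{\gamma'b}\}$ is a union of at most $2^{(d-\gamma')b}$ dyadic cubes of side $2^{-b}$. Each $x$ in question lies in infinitely many of these sets. Apply the Hausdorff--Cantelli lemma.
\end{proof}

\subsection{One weight}
Only Theorem \ref{thm: drop} uses \eqref{eq: one weight}. We quote the bound $\dim_H\sing(w)\ge d-\kappa(w)$ from \cite[Theorem 1.1]{KP}. For completeness we recall the short proof of the upper bound, which is due to \cite{YZ} and \cite[\S2]{Mi}.

\begin{lemma}\label{lem: packing}
$\dim_P\sing(w)\le d-\kappa(w)$.
\end{lemma}

\begin{proof}
Fix $\Lambda\ge2$. For a primitive $v=(p,q)\in\Z^d\times\N$ let
\[
B_v(Q)=\{x\in I:\norm{qx-p}_w\le(\Lambda Q)^{-1}\}.
\]
Let $E$ be the set of $x$ that, for every $Q=\Lambda^n$ with $n\ge n_0$, lie in some $B_v(Q)$ with $q\le Q$. As $n_0\ge1$ varies, these sets cover $\sing(w)\cap I$. Let $S(Q)$ be the sum of $q^{-d}$ over the $v$ with $q\le Q$ and $B_v(Q)\cap E\ne\emptyset$. We claim that $S(\Lambda Q)\le C(\log\Lambda)S(Q)$ for the above $Q$.

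Let $v'=(p',q')$ be counted in $S(\Lambda Q)$. If $q'\le Q$, it is also counted in $S(Q)$. Otherwise choose $x\in B_{v'}(\Lambda Q)\cap E$, and assign to $v'$ a vector $v$ with least $q$ such that $x\in B_v(Q)$. Let $\Gamma$ be the image of $\Z^d+\Z\,p/q$ under $\operatorname{diag}((\Lambda Q)^{w_j})$. It has covolume $\Lambda Q/q$. It has no nonzero vector of norm less than $\frac12$, since up to sign such a vector would come from $p''-q''p/q$ with $0<q''\le q/2$, and $(p'',q'')$ would contradict the minimality of $q$. So for $1\le X\le\Lambda Q/q$, the number of points of $\Gamma$ of norm at most $3X$ is at most
\[
C\big(X^{d-1}+X^dq/(\Lambda Q)\big)\le 2CX^{d-1}.
\]
Each $v'$ assigned to $v$ with $Xq\le q'<2Xq$ gives such a point, namely the image of $p'-q'p/q$. This point determines $q'$ modulo $q$, and then $q'$ determines $p'$. Hence these $v'$ contribute at most $Cq^{-d}$. Summing over dyadic ranges of $q'\in(Q,\Lambda Q]$ proves the claim.

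Given $\eta>0$, it follows that $S(Q)=O(Q^\eta)$ if $\Lambda$ is large. Put $\varrho=Q^{-1/\kappa(w)}$. Each $B_v(Q)$ with $q\le Q$ is covered by $Cq^{-d}Q^{-1}\varrho^{-d}$ cubes of side $\varrho$. So $E$ has upper box dimension at most $d-(1-\eta)\kappa(w)$.
\end{proof}

\section{The multiplicative exponent}

For $x\in I$ define
\[
\omega(x):=\limsup_{t\in\R^d_+,\ |t|\to\infty}\frac{h_t(x)}{|t|}.
\]
Since $h_t(x)$ is Lipschitz in $t$, we may restrict to integer $t$. Every $V$ has a coordinate that is a nonzero integer constant, so $N_t(V,x)\ge2^{-|t|}$ and $\omega(x)\le1$. If $h_t(x)\ge\eps|t|$ and $|t|$ is large, Minkowski's theorem gives a nonzero form with $|a_j|\le2^{t_j}$ and $|L(x)|\le2^{-(1+\eps)|t|}$. Hence
\begin{equation}\label{eq: vwma}
x\notin\vwma\ \Longrightarrow\ \omega(x)=0 .
\end{equation}

\subsection{Depth forces closeness to a hyperplane}
Let $D$ be a dyadic cube of side $2^{-s}$. A hyperplane is \emph{attached} to $D$ if it is the zero set of a nonconstant coordinate $v_K$ of $V_k(t,D)$, for some $t\in\{0,\dots,s+1\}^d$. We call $(t,k,K)$ its \emph{label}. There are at most $C(s+2)^d$ labels.

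\begin{lemma}\label{lem: hyperplane}
If $\omega(x)>0$, there are infinitely many pairs of integers $0\le s<s'$ such that $s'-s\ge\omega(x)s'/3$ and $x$ is within $2^{-s'}$ of a hyperplane attached to $D_s(x)$.
\end{lemma}

\begin{proof}
Take an integer $t$ with $|t|$ large and $h:=h_t(x)\ge\frac9{10}\omega(x)|t|$. Let $V$ attain this depth, and put $N:=N_t(V,x)\le2^{-2h}$. Let $s'$ be the largest integer with $N_t(V,D_{s'}(x))>2N$. This inequality holds at $0$ by Lemma \ref{lem: basic}(d), and Lemma \ref{lem: basic}(b) gives $s'\le2|t|+\log d$. By maximality and Lemma \ref{lem: basic}(c),
\[
N_t(V,D_m(x))\le2^{s'-m+3}N\qquad(0\le m\le s').
\]
Taking $m=0$ gives $s'\ge2h-4\ge h$. Put $s=s'-\lfloor h\rfloor$, so that $s'-s\ge\omega(x)s'/3$ for large $|t|$. Then $N_t(V,D_s(x))\le2^{h+3}N<1$. Hence $V=V_k(t,D_s(x))$ by Lemma \ref{lem: unique}(a), and $t_j\le s+1$ by Lemma \ref{lem: basic}(d).

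By the choice of $s'$, some $K$ satisfies $\sup_{D_{s'}(x)}|v_K|>2|v_K(x)|$. Then $|v_K(x)|<2^{-s'}\sum_j|\partial_jv_K|$. So $v_K$ is nonconstant, and $x$ is within $2^{-s'}$ of its zero set.
\end{proof}

The following is a quantitative relative of the theorem of Das--Fishman--Simmons--Urba\'nski \cite{DFSU1} that exact dimensional measures of dimension greater than $d-1$ give no mass to $\vwma$.

\begin{proposition}\label{prop: deep}
Let $E\subset I$ satisfy $\dim_PE\le d-\kappa$, where $0\le\kappa<1$. Then for $0<\omega\le1$,
\[
\dim_H\{x\in E:\omega(x)\ge\omega\}\le d-\kappa-(1-\kappa)\omega/3 .
\]
\end{proposition}

\begin{proof}
Let $\eta>0$. After splitting $E$ into countably many parts, we may assume that it meets $O(2^{(d-\kappa+\eta)s})$ dyadic cubes of side $2^{-s}$, for every $s$. In one such cube, the points within $2^{-s'}$ of an attached hyperplane are covered by $C(s+2)^d2^{(d-1)(s'-s)}$ cubes of side $2^{-s'}$. Summing over the $s$ with $s'-s\ge\omega s'/3$, we get
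\[
O\big((s')^{d+1}2^{(d-\kappa+\eta-(1-\kappa)\omega/3)s'}\big)
\]
cubes of side $2^{-s'}$. By Lemma \ref{lem: hyperplane}, each point of our set is covered for infinitely many $s'$.
\end{proof}

\subsection{Depth on a long box}
If $s_i(t)$ is much larger than $b_i$, then $g_t$ stretches the $i$-th side of $B$ to a great length. A subspace can stay short along the whole side only if the exponent of $x$ allows it.

\begin{lemma}\label{lem: long box}
There is $Q_0=Q_0(d)>0$ such that the following holds. Let $B$ be a box with sides $2^{-b_j}$, let $x\in B$, and suppose that $h_t(B)\ge Q_0$. Let $0\le U\le\min\{t_i,\,s_i(t)-b_i\}$ for some $i$. Then there is $t'\in\R^d_+$ with $|t'|\le2|t|$ and $h_{t'}(x)\ge cU-C$.
\end{lemma}

\begin{proof}
We use Euclidean norms. Let $V$ attain $h_t(B)$, and put $E=g_tu_xV$ and $\mathbf z=g_tu_x\mathbf v$. The lattice $g_tu_x\Z^{d+1}$ meets $E$ in a lattice of covolume $\norm{\mathbf z}\le C2^{-2Q_0}$, and the dual lattice meets $E^\perp$ in a lattice of the same covolume. For large $Q_0$, Minkowski's theorem gives a nonzero vector of norm less than $1$ in each.

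If $\norm{\mathbf z}\le2^{-U/2}$, take $t'=t$. Otherwise, by Lemma \ref{lem: basic}(a), the coordinates $z_K$ with $i\in K$ and $0\notin K$ have absolute value at most $2^{1-U/2}\norm{\mathbf z}$. Up to sign, these are the coordinates of $e_0\wedge\iota_i\mathbf z$, where $\iota_i$ is contraction with $e_i$. Let $\pi_E$ and $\pi_{E^\perp}$ be the orthogonal projections. The multivector $\iota_i\mathbf z$ has norm $\norm{\pi_Ee_i}\norm{\mathbf z}$ and, if nonzero, represents a subspace of $E$. Hence
\[
\norm{\pi_{E^\perp}e_0}\,\norm{\pi_Ee_i}\le\frac{\norm{e_0\wedge\iota_i\mathbf z}}{\norm{\mathbf z}}\le C2^{-U/2},
\]
and one of the two factors is at most $C2^{-U/4}$. In both cases we find a nonzero form $L$, a vector $t''$ with $0\le t''\le t$, and $\theta\in[0,|t|]$ with $\theta\ge cU-C$, such that
\begin{equation}\label{eq: form}
|a_j|\le C2^{t''_j}\quad(1\le j\le d),\qquad|L(x)|\le C2^{-|t''|-\theta}.
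\end{equation}
This suffices: for $t'=t''+\frac{\theta}{d+1}(1,\dots,1)$, the vector $g_{t'}u_x(a_0,a)$ has norm at most $C2^{-\theta/(d+1)}$.

If $\norm{\pi_Ee_i}\le C2^{-U/4}$, then the short vector in $E$ has $i$-th coordinate at most $C2^{-U/4}$ in absolute value. This is \eqref{eq: form} with $\theta=U/4$ and $t''=t-\theta e_i$.

If $\norm{\pi_{E^\perp}e_0}\le C2^{-U/4}$, we use the standard transference argument. Write the short vector in $E^\perp$ as in \eqref{eq: dual}. Its norm is less than $1$, so $q\ne0$, and after a change of sign
\[
1\le q\le\min\{2^{|t|},C2^{|t|-U/4}\},\qquad|qx_j-p_j|\le2^{-t_j}.
\]
Choose $\theta\in[0,\max_jt_j]$ such that $t''_j:=\max(t_j-\theta,0)$ satisfies $|t''|=\log q$. Then $d\theta\ge|t|-\log q\ge U/4-C$. There are more than $q$ integer vectors with $0\le a_j\le2^{t_j-\theta}$. So there is $a\ne0$ with $|a_j|\le2^{t_j-\theta}$ and $q\mid a\cdot p$. With $a_0=-a\cdot p/q$ we get $|L(x)|\le d2^{-\theta}/q$, which is \eqref{eq: form}.
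\end{proof}

\section{Betting on one coordinate}

We keep the notation of \S\ref{sec: bets}. Fix a weight $w$ and an index $i$, and rescale $w$ to
\[
\bar w:=\frac{\sigma_i}{1+w_i}\,w,\qquad\text{so that}\qquad s_j(\bar w)=\sigma_i\,\frac{1+w_j}{1+w_i}.
\]
In particular $s_i(\bar w)=\sigma_i$. A \emph{window} for $(w,i)$ is a pair of integers $1\le n_0<n_1$ with $(1-w_i)n_1\le n_0$.

\begin{definition}
The window is \emph{clear} for $x$ if
\begin{equation}\label{eq: clear}
s_j(t)\le b^n_j-\sqrt n\qquad\text{for all }j\ne i,
\end{equation}
whenever $n_0\le n<n_1$, $\ 0\le t\le n_1R\bar w$ coordinatewise, and $h_t(B_{n+1}(x))>0$.
\end{definition}

This says that the coordinates other than $x_i$ are known well before they are needed. The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop: one coordinate}
There is $C_0=C_0(d)\ge1$ with the following property. Let $\eta>0$, let $R$ be large in terms of $\eta$ and $d$, and suppose that $s_j(\bar w)\le\sigma_j$ for all $j$. For every window there are bets $\varphi_n\ge\frac12$ on $x_i$, at the steps $n_0\le n<n_1$, such that the following holds. If $x\in\sing(w)$, $n_0$ is large, and the window is clear for $x$, then
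\[
\sum_{n_0\le n<n_1}\log\varphi_n(x)\ge\Big(\frac{\sigma_i}2-\eta\Big)(n_1-n_0)R-C_0\,\omega(x)\,n_0R-o(n_0).
\]
The threshold for $n_0$ and the term $o(n_0)$ may depend on $x,w,\sigma,R$, but not on $n_1$.
\end{proposition}

\begin{proof}
Put $\Delta=2R+1$. Fix $Q\ge\max(Q_0,\Delta)$ with $2^\Delta<c_02^{2Q}$, and let $Q_n=Q+1-1/n$ for $n\ge1$.

\smallskip\noindent\textbf{The height function:}
Let $\cT$ be the finite set of points
\[
t=mR\bar w-ye_i\qquad\text{with }m,y\in\Z_{\ge0},\quad m\le n_1,\quad t_i\ge0 .
\]
The point $t$ determines $m$ and $y$. Define
\[
\ell_n(t):=s_i(t)-nR\sigma_i=(m-n)R\sigma_i-2y,\qquad P_n(t):=2^{\ell_n(t)/2-(m-n)}.
\]
If $\ell_n(t)\ge0$, then $m\ge n$. Summing geometric series in $y$ and $m$, we get for every $\ell\ge0$
\begin{equation}\label{eq: geometric}
\sum_{t\in\cT,\ 0\le\ell_n(t)\le\ell}P_n(t)\le4\cdot2^{\ell/2}.
\end{equation}
For $B\in\cB_n$ set
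\[
\cU_n(B):=\{t\in\cT:\ell_n(t)\ge0,\ h_t(B)\ge Q_n\},\qquad F_n(B):=\sum_{t\in\cU_n(B)}P_n(t).
\]

\smallskip\noindent\textbf{The bets:}
Let $B=B_n(x)$ and $B'=B_{n+1}(x)$. Let $B^*$ be the box that has the $i$-th side of $B'$ and the other sides of $B$. For a rational subspace $V$, let $\delta(V,B^*)$ be the least integer $\delta\ge0$ such that
\[
\sup_B|v_K|\le2^\delta\sup_{B^*}|v_K|\qquad\text{for all }K .
\]
By Lemma \ref{lem: basic}(c) it is at most $\Delta$. By \eqref{eq: good}, for fixed $V$ and $B$ it takes the value $\delta$ on a proportion at most $C2^{-\delta}$ of $B$. Therefore the function
\[
\psi(x):=\sum_{t\in\cU_n(B)}P_n(t)\sum_{k=1}^d\sum_{\delta=0}^\Delta2^\delta\,\mathbf 1\Big[\delta\big(V_k(t+\delta e_i,B),B^*\big)=\delta\Big]
\]
has mean at most $C_1RF_n(B)$ on $B$, where $C_1=C_1(d)$. On $B$ it depends only on $B^*$. So
\[
\varphi_n:=\frac12+\frac{\psi}{2C_1RF_n(B)}
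\]
is a bet on $x_i$. If $F_n(B)=0$, we put $\varphi_n=1$ on $B$.

\smallskip\noindent\textbf{One step:}
Let $A=2^{\Delta+2}$. We claim that if the window is clear for $x$ and $n$ is large, then
\begin{equation}\label{eq: step}
F_{n+1}(B')\le A+2^{1-R\sigma_i/2}\,\psi(x).
\end{equation}
By \eqref{eq: geometric}, the terms with $\ell_{n+1}(t)\le2\Delta$ contribute at most $A$. Let $t\in\cU_{n+1}(B')$ satisfy $\ell_{n+1}(t)>2\Delta$, and let $V$ attain $h_t(B')\ge Q$. Then $1\le k:=\dim V\le d$. By Lemma \ref{lem: basic}(c) and Lemma \ref{lem: unique}(a), we have $V=V_k(t,B)$. Put
\[
\delta=\delta(V,B^*),\qquad t^-=t-\delta e_i .
\]
If $t_i<\Delta$, then $\delta=0$ by Lemma \ref{lem: unique}(b). Hence $t^-\in\cT$ in all cases. Moreover,
\begin{equation}\label{eq: weights}
\ell_n(t^-)=\ell_{n+1}(t)+R\sigma_i-2\delta\ge0,\qquad P_{n+1}(t)=2^{1-R\sigma_i/2}\,2^\delta P_n(t^-).
\end{equation}

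We show that $N_{t^-}(V,B)\le N_t(V,B^*)$ by considering each coordinate $K$.
\begin{itemize}
\item If $K$ contains both or neither of $0$ and $i$, then $\tau_{t^-}(K)=\tau_t(K)$, and $v_K$ does not depend on $x_i$.
\item If $0\in K$ and $i\notin K$, then $\tau_{t^-}(K)=\tau_t(K)-\delta$, and we use the definition of $\delta$.
\item If $i\in K$ and $0\notin K$, then $v_K$ is constant and $\tau_{t^-}(K)\le\tau_t(K)+\Delta$. Since $s_i(t)-b_i^{n+1}>2\Delta$, Lemma \ref{lem: basic}(a) gives $2^{\tau_t(K)}|v_K|\le2^{-\Delta}N_t(V,B^*)$.
\end{itemize}
Next, \eqref{eq: clear} and Lemma \ref{lem: basic}(b) give $N_t(V,B^*)\le(1+d2^{-\sqrt n})N_t(V,B')$. So for large $n$,
\[
h_{t^-}(B)\ge Q_{n+1}-d2^{-\sqrt n}\ge Q_n .
\]
Thus $t^-\in\cU_n(B)$, and the triple $(t^-,k,\delta)$ contributes $2^\delta P_n(t^-)$ to $\psi(x)$. This triple determines $t$, so \eqref{eq: step} follows from \eqref{eq: weights}.

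\smallskip\noindent\textbf{Singularity:}
Write $F_n=F_n(B_n(x))$, and suppose that $x\in\sing(w)$. We may assume $R\ge16$, and we fix $m_0\in\N$ with $2^{m_0(R\sigma_i/2-1)}\ge2A$. For $n_0\le n\le n_1-m_0$ consider $t=(n+m_0)R\bar w\in\cT$, for which $P_n(t)\ge2A$. Since $s_j(\bar w)\le\sigma_j$, we have $s_j(t)-b_j^n\le2m_0R+1$ for all $j$. By Lemma \ref{lem: basic}(b), the ratio $N_t(V,B_n(x))/N_t(V,x)$ is therefore bounded independently of $n$ and $V$. By singularity, $h_t(x)\to\infty$ as $n\to\infty$. Hence $t\in\cU_n(B_n(x))$ and $F_n\ge2A$, once $n_0$ is large.

For $n_0\le n<n_1-m_0$ we can now absorb $A$ in \eqref{eq: step}, and we obtain
\[
F_{n+1}\le8C_1R\,2^{-R\sigma_i/2}\,\varphi_n(x)\,F_n .
\]
Take $R$ so large that $\log(8C_1R)\le\eta R$. Multiply these inequalities, and use $\varphi_n\ge\frac12$ for the at most $m_0$ remaining steps. This gives
\begin{equation}\label{eq: telescope}
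\sum_{n_0\le n<n_1}\log\varphi_n(x)\ge\Big(\frac{\sigma_i}2-\eta\Big)(n_1-n_0)R-\log\max(1,F_{n_0})-O(1).
\end{equation}

\smallskip\noindent\textbf{The initial height:}
Let $t\in\cU_{n_0}(B_{n_0}(x))$ and $\ell=\ell_{n_0}(t)$. By the definition of a window,
\[
\sum_{j\ne i}t_j\le n_1R\sigma_i(1-w_i)\le n_0R\sigma_i ,
\]
so $\ell\le2t_i$. Also $\ell\le s_i(t)-b_i^{n_0}$, and $|t|\le Cn_0R$ by Lemma \ref{lem: basic}(d). Lemma \ref{lem: long box} with $U=\ell/2$ gives $t'$ with $|t'|\le Cn_0R$ and
\[
\ell\le C\big(1+h_{t'}(x)\big)\le C\omega(x)n_0R+o(n_0).
\]
By \eqref{eq: geometric}, $\log\max(1,F_{n_0})\le C_0\omega(x)n_0R+o(n_0)$. With \eqref{eq: telescope}, this completes the proof.
\end{proof}

\section{The abstract theorem and its applications}

We now assign a different coordinate to each weight.

\begin{theorem}\label{thm: abstract}
There is $C_2=C_2(d)\ge1$ with the following property. Let $w^1,\dots,w^k$ be weights, let $i_1,\dots,i_k$ be distinct indices, let $\sigma\in[\frac14,2]^d$, and let $0<\xi\le\min_\nu w^\nu_{i_\nu}$. Suppose that
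\begin{equation}\label{eq: separation}
(1+2\xi)\,\sigma_{i_\nu}\,\frac{1+w^\nu_j}{1+w^\nu_{i_\nu}}\le\sigma_j\qquad\text{for all }\nu\text{ and all }j\ne i_\nu .
\end{equation}
Then for every $\omega\ge0$,
\[
\dim_H\Big\{x\in I\cap\bigcap_\nu\sing(w^\nu):\omega(x)\le\omega\Big\}\le d-\frac{\sum_\nu\sigma_{i_\nu}}{2\max_j\sigma_j}+\frac{C_2\,\omega}{\xi}.
\]
\end{theorem}

\begin{proof}
Fix $\eta>0$ and a large $R$. Take an integer $n_0\ge2/\xi$, and put $n_{p+1}=\lfloor(1+\xi)n_p\rfloor$. Then $n_{p+1}-n_p\ge\xi n_p/2$, and so $\sum_{p<P}n_p\le2n_P/\xi$.

Since $(1-\xi)(1+\xi)\le1$, each pair $(n_p,n_{p+1})$ is a window for every $(w^\nu,i_\nu)$. By \eqref{eq: separation}, any $t$ with $0\le t\le n_{p+1}R\bar w^\nu$ satisfies
\[
s_j(t)\le\frac{1+\xi}{1+2\xi}\,n_pR\sigma_j\qquad(j\ne i_\nu).
\]
So for large $p$ these windows are clear for every $x$.

Multiply the bets of Proposition \ref{prop: one coordinate} over all $\nu$ and all windows with $p<P$. At each step the bets are on distinct coordinates, so the product $G_{n_P}$ is a capital at time $n_P$. For $x$ in our set,
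\[
\log G_{n_P}(x)\ge\Big(\frac12\sum_\nu\sigma_{i_\nu}-k\eta-\frac{2kC_0\omega}\xi\Big)n_PR-o(n_P).
\]
Here the finitely many initial windows cost $O(1)$, because the bets are at least $\frac12$. Apply Lemma \ref{lem: capital} and let $\eta\to0$.
\end{proof}

Any two distinct weights can be separated as in \eqref{eq: separation}.

\begin{corollary}\label{cor: two}
Let $r=\norm{w-w'}_\infty>0$, let $\kappa=\max\{\kappa(w),\kappa(w')\}$, and let $0<\xi\le r/(10d)$. Then for every $\omega\ge0$,
\[
\dim_H\{x\in I\cap\sing(w)\cap\sing(w'):\omega(x)\le\omega\}\le d-\frac{1+\kappa}2+5\xi+\frac{C_2\,\omega}\xi .
\]
\end{corollary}

\begin{proof}
We may assume $\kappa=\kappa(w')$. Let $w_i$ be a largest coordinate of $w$, so that $w_i\ge w_i'$. The coordinates of $w'-w$ sum to zero, so there is $l\ne i$ with $w'_l-w_l\ge r/d$. In particular $\xi\le\min(w_i,w'_l)$. With $\beta=1+2\xi$ we have
\[
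\beta^2\le1+5\xi\le1+\frac r{2d}\le\frac{1+w'_l}{1+w_l}.
\]
Assign $i$ to $w$ and $l$ to $w'$, and choose
\[
\sigma_i=1,\qquad\sigma_l=\frac{(1+w_l')\kappa}\beta,\qquad\sigma_j=\beta\quad(j\ne i,l).
\]
For $w$, the left side of \eqref{eq: separation} is $\beta(1+w_j)\kappa(w)$. This is at most $\beta$ for every $j$, and at most $\sigma_l$ for $j=l$. For $w'$, the left side is $(1+w'_j)\kappa\le1\le\sigma_j$. So Theorem \ref{thm: abstract} applies, and
\[
\frac{\sigma_i+\sigma_l}{2\max_j\sigma_j}\ge\frac{1+\kappa}{2\beta^2}\ge\frac{1+\kappa}2-5\xi .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: uniform}}
By \eqref{eq: vwma} we may take $\omega=0$. For (1), let $\xi\to0$ in Corollary \ref{cor: two}. For (2), apply Theorem \ref{thm: abstract} with $\sigma=(1,\dots,1)$, with $i_\nu$ the position of the largest coordinate of $w^\nu$, and with $\xi$ small. \qed

\subsection{Proof of Theorem \ref{thm: drop}}
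We may assume $w\ne w'$. Let $r\le1$ and $\kappa$ be as in Corollary \ref{cor: two}. By \eqref{eq: one weight}, the minimum in the theorem is $d-\kappa$. Recall that $1-\kappa\ge\frac1{d+1}$, and choose
\[
\xi=\frac r{40(d+1)},\qquad\omega=\frac\xi{8C_2(d+1)} .
\]
By Corollary \ref{cor: two}, the points of the intersection with $\omega(x)\le\omega$ form a set of dimension at most $d-\kappa-\frac1{4(d+1)}$. By Lemma \ref{lem: packing} and Proposition \ref{prop: deep}, those with $\omega(x)\ge\omega$ form a set of dimension at most $d-\kappa-\frac\omega{3(d+1)}$. Both bounds are at most $d-\kappa-c_dr$ for a suitable $c_d>0$. \qed

\section{Weights near two vertices}

In this section we prove Theorem \ref{thm: exact}. The two weights together give codimension $\frac12+\frac12$, so there is no room for the error term of Theorem \ref{thm: abstract}. Near a vertex, however, windows can be very long. The error is then a small multiple of $\omega(x)$, and it is outweighed by the gain from Lemma \ref{lem: hyperplane}.

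Fix an integer $M\ge48C_0$ depending only on $d$, and put
\[
\eps=\frac1{4(4d+7)M},\qquad\mu=\frac\eps{4M}.
\]
After relabelling, the weights are $w^1,w^2$, with $w^i_i\ge1-\mu$ for $i=1,2$. Fix $0<\eta<\frac14$ and a large $R$. Take $\sigma=(1,\dots,1)$, so that $B_n(x)=D_{nR}(x)$. Then Proposition \ref{prop: one coordinate} applies to $(w^i,i)$, and every pair $n_0<n_1\le Mn_0$ is a window.

\subsection{Long windows}
Call $n$ \emph{flat} for $x$ if there is a nonconstant form $L$ with
\[
H(L)\le2^{\eps nR},\qquad|L(x)|\le2^{-nR/2}.
\]

\begin{lemma}\label{lem: flat}
Let $n_0<n_1\le Mn_0$, with $n_0$ large. If no $n\in[n_0,n_1)$ is flat for $x$, then the window is clear for $x$, for both $(w^1,1)$ and $(w^2,2)$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq: clear} fails for $(w^i,i)$ at some $n$, $t$ and $j\ne i$. We have $\sum_{l\ne i}t_l\le\mu n_1R\le\eps nR/4$. Hence $nR-\sqrt n<s_j(t)\le t_i+\eps nR/2$, and so $t_i\ge(1-\frac34\eps)nR$ for large $n$.

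Some $V$ satisfies $N_t(V,B_{n+1}(x))<1$. By Lemma \ref{lem: basic}(d), there is $K\not\ni0$ with $v_K\ne0$. Take $l=i$ if $i\in K$, and any $l\in K$ otherwise. Then $L=v_{K-l+0}$ is a nonconstant form, and $\tau_t(K-l+0)\ge t_i$. Thus $\sup_{B_{n+1}(x)}|L|<2^{-t_i}\le2^{-nR/2}$. By \eqref{eq: sup}, $H(L)\le2^{(n+1)R+1-t_i}\le2^{\eps nR}$. So $n$ is flat.
\end{proof}

\subsection{Betting on a hyperplane}
The \emph{type} of a hyperplane $Z$ is the least $j$ at which its normal vector has a coordinate of largest absolute value. Put
\[
\chi_m^Z(x):=c_1\,2^R\cdot\mathbf 1\big[\operatorname{dist}(B_{m+1}(x),Z)\le2^{-(m+1)R}\big].
\]
If $Z$ has type $j$, a line parallel to $e_j$ meets at most $C$ cubes of $\cB_{m+1}$ on which $\chi_m^Z\ne0$. So for small $c_1=c_1(d)$, the mean of $\chi_m^Z$ in the variable $x_j$ alone, over any cube of $\cB_m$, is at most $1$. Consequently $\chi^Z_m$ is a bet, and so is its product with any bet on $x_i$ at step $m$, provided $i\ne j$. For large $R$,
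\begin{equation}\label{eq: chi}
\operatorname{dist}(x,Z)\le2^{-(m+1)R}\ \Longrightarrow\ \log\chi_m^Z(x)\ge(1-\eta)R .
\end{equation}

\subsection{Proof of Theorem \ref{thm: exact}}
Rational hyperplanes give the lower bound. For the upper bound we split $\sing(w^1)\cap\sing(w^2)\cap I$ into two parts and show that each has dimension at most $d-1+3\eta$. Since $\mu$ does not depend on $\eta$, this proves the theorem.

\smallskip\noindent\textbf{Points with finitely many flat $n$:}
Given $n$, divide $[1,n]$ into windows with endpoints $n,\lceil n/M\rceil,\lceil n/M^2\rceil,\dots,1$. Their left endpoints sum to at most $2n/M+O(\log n)$. For $i=1,2$, Proposition \ref{prop: one coordinate} gives bets $\varphi^{i,n}_m$ on $x_i$ at the steps $m<n$, where we set $\varphi^{i,n}_0=1$. By Lemma \ref{lem: flat} and the choice of $M$, each $x$ in this part satisfies
\begin{equation}\label{eq: half}
\sum_{m<n}\log\varphi_m^{i,n}(x)\ge\Big(\frac12-\eta-\frac{\omega(x)}{24}\Big)nR-o(n).
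\end{equation}

Choose an integer $0\le s\le nR$, a label for cubes of side $2^{-s}$, and $i\in\{1,2\}$. Put $n'=\lceil s/R\rceil$, and consider
\begin{equation}\label{eq: strategy}
\prod_{m<n}\varphi_m^{i,n}(x)\prod_{m<n'}\varphi_m^{3-i,\,n'}(x)\prod_{n'\le m<n}\chi_m^Z(x).
\end{equation}
Here $Z$ is the hyperplane with the given label attached to $D_s(x)$. If there is none, or if it has type $i$, we omit the last product. For $m\ge n'$ the box $B_m(x)$ determines $Z$, so \eqref{eq: strategy} is a capital at time $n$. Let $G_n$ be the average of \eqref{eq: strategy} over all choices. Their number is polynomial in $n$.

If $\omega(x)=0$, the choice $s=nR$ and \eqref{eq: half} give $\log G_n(x)\ge(1-2\eta)nR-o(n)$.

If $\omega(x)>0$, take $s<s'$ and $Z$ from Lemma \ref{lem: hyperplane}, with $s'$ large. Let $n=\lfloor s'/R\rfloor$, and choose $i\in\{1,2\}$ different from the type of $Z$. By \eqref{eq: chi} and \eqref{eq: half},
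\begin{align*}
\log G_n(x)&\ge\Big(\frac12-\eta-\frac{\omega(x)}{24}\Big)(s'+s)+(1-\eta)(s'-s)-o(s')\\
&\ge(1-3\eta)s'+\frac{s'-s}2-\frac{\omega(x)}{12}s'-o(s')\\
&\ge(1-3\eta)s'-o(s').
\end{align*}
By Lemma \ref{lem: capital}, this part has dimension at most $d-1+3\eta$.

\smallskip\noindent\textbf{Points with infinitely many flat $n$:}
Let $Y$ be the set of $x\in I$ such that, for infinitely many $\alpha\in\N$, there are non-proportional nonconstant forms $L,L'$ with
\[
H(L),H(L')\le2^\alpha,\qquad|L(x)|,|L'(x)|\le2^{-(2d+3)\alpha}.
\]
The linear parts of such forms are independent. Otherwise some combination $a_j'L-a_jL'$ would be a nonzero integer constant of absolute value less than $1$. By Cramer's rule, $x$ is within $2^{1-(2d+2)\alpha}$ of the codimension two subspace $\{L=L'=0\}$. At most $C2^{(2d+2)\alpha}$ pairs occur for each $\alpha$. The corresponding points are therefore covered by $C2^{(d-1)(2d+2)\alpha}$ cubes of side $2^{-(2d+2)\alpha}$, and so $\dim_HY\le d-1$. We may thus discard $Y$, together with all rational hyperplanes.

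Let $x$ be a remaining point, and let $n^*$ be large and flat for $x$. Take the corresponding form $L$ to be primitive, and put
\[
Z=\{L=0\},\qquad\alpha=\lceil\log H(L)\rceil,\qquad n_0=\Big\lceil\frac{(4d+6)\alpha}R\Big\rceil,\qquad n_1=Mn_0 .
\]
Since $x$ lies on no rational hyperplane, $\alpha\to\infty$ as $n^*\to\infty$. For large $\alpha$, the choice of $\eps$ gives $\eps n_1R\le\alpha/4$. As $\alpha\le\eps n^*R+1$, we get $n_1\le n^*/2$, and so
\[
\operatorname{dist}(x,Z)\le|L(x)|\le2^{-n_1R}.
\]
Suppose that some $n\in[n_0,n_1)$ is flat, with form $L'$. Then $H(L')\le2^{\alpha/4}<H(L)$, so $L'$ is not proportional to the primitive form $L$. Both forms are at most $2^{-n_0R/2}\le2^{-(2d+3)\alpha}$ in absolute value at $x$. Since $x\notin Y$, this is impossible for large $\alpha$. By Lemma \ref{lem: flat}, the window $(n_0,n_1)$ is clear for $x$.

Let $i$ be the least element of $\{1,2\}$ that differs from the type of $Z$, and let $\varphi_m$ be the bets for $(w^i,i)$ in this window. Then
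\[
G^L:=\prod_{m<n_1}\chi_m^Z\prod_{n_0\le m<n_1}\varphi_m
\]
is a capital at time $n_1$ that depends only on $L$. Using \eqref{eq: chi}, Proposition \ref{prop: one coordinate} and $\omega(x)\le1$, we get for large $\alpha$
\[
\log G^L(x)\ge(1-\eta)n_1R+\Big(\frac{M-1}4-C_0-o(1)\Big)n_0R\ge(1-\eta)n_1R+n_0R .
\]
A form that gives a prescribed value of $n_0$ has height at most $2^{n_0R/(4d+6)}$. For large $n_0$, at most $2^{n_0R}$ such forms satisfy $\inf_I|L|\le1$. Let $G_{n_1}$ be the average of $G^L$ over them. Then $\log G_{n_1}(x)\ge(1-\eta)n_1R$ for infinitely many $n_1$. By Lemma \ref{lem: capital}, the remaining points form a set of dimension at most $d-1+\eta$. \qed

\end{document}
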